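\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\kbar}{{\bar{k}}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Gal}{\operatorname{Gal}}
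\newcommand{\Burn}{\operatorname{Burn}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Seidel elements and positivity in the Grothendieck ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the total cohomology of a smooth projective variety is a
permutation representation of a finite group, or of the Galois group,
whenever the class of the variety in the Grothendieck ring is an integer
combination of toric classes. The coefficients may have either sign.
The proof rests on an inequality for circle actions, which we read off
from the Newton polygon of a Seidel element.
\end{abstract}

\maketitle

\section{Introduction}
In 1994, Stembridge \cite{Stembridge} showed that a Weyl group acts on the
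cohomology of its toric variety by a permutation representation, once the
grading is forgotten. He recorded a question of Stanley
\cite[Question 11.1]{Stembridge}: does the same hold for every proper action
of a finite group on a complete simplicial fan? Browder \cite{Browder}
treated cyclic groups. The phenomenon also occurs outside toric geometry,
for instance on $\overline{M}_{0,n}$ by the work of Castravet--Tevelev
\cite{CT}. In such examples it is often easy to write the cohomology as a
\emph{virtual} permutation representation by cutting and pasting. The
difficulty is to show that the negative terms cancel.

Recently, Gui, Qin, Shen and Xiong \cite{GQSX} answered Stanley's question
for all smooth projective toric varieties, with no properness assumption.
In this paper we settle the corresponding problem for all smooth projective
varieties that can be assembled from toric ones. We show that
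\emph{the negative terms always cancel}, however the variety was cut and
pasted.

Let $k$ be a subfield of $\C$, let $G$ be a finite group, and put
$\Gamma=G\times\Gal(\kbar/k)$. Either factor may be trivial. Let
$K_0^G(\Var_k)$ be the Grothendieck ring of $G$-varieties over $k$, and let
$\LL$ be the class of the affine line. A \emph{toric form} is a smooth
projective $G$-variety whose geometric components are isomorphic to toric
varieties. We do not ask $\Gamma$ to preserve a torus.

\begin{theorem}
\label{thm:permutation}
Let $X$ be a smooth projective $G$-variety. Suppose that a positive multiple
of $[X]$ is congruent, modulo $\LL-1$, to an integer combination of classes
of toric forms. Then the cohomology of $X_\kbar$ is spanned by algebraic
cycles, and
\[
\bigoplus_p H^{2p}(X_\kbar,\Q_\ell(p))
\]
is a permutation representation of $\Gamma$.
\end{theorem}

The hypothesis holds if $X$ is obtained from a toric form by equivariant
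blow-ups \emph{and blow-downs} whose centers are toric forms. It also holds
if $X$ has an equivariant stratification by complements of toric or linear
arrangements (see \S\ref{subsec:examples}).

Non-isomorphic $\Gamma$-sets can have the same permutation character. We
prove positivity before passing to characters, which gives the following
statement. It is not a consequence of any property of the
$\Gamma$-representation on cohomology alone.

\begin{theorem}
\label{thm:positivity}
Let $X$ be a smooth projective $G$-variety such that
\[
[X]=\sum_i a_i(\LL)\,[Z_i], \qquad a_i\in\Z[x],
\]
where the $Z_i$ are zero-dimensional and the $\Gamma$-sets $Z_i(\kbar)$ are
transitive and pairwise non-isomorphic. Then $a_i(1)\ge 0$ for every $i$.
\end{theorem}

For trivial $G$, the $Z_i$ are the spectra of distinct finite extensions of
$k$. Thus the virtual Galois set obtained from $X$ by putting $\LL=1$ is an
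actual Galois set. Individual coefficients of the $a_i$ can be negative,
already for surfaces.

The required set comes from quantum cohomology. Take the quantum product on
the algebraic classes of $X$ at a generic $\Gamma$-invariant parameter. The
geometric points of this algebra form a finite $\Gamma$-set. Giving weight
$u^m$ to a point of multiplicity $m$, we get an element
\[
\be(X)\in\Burn(\Gamma)[u],
\]
where $\Burn(\Gamma)$ is the Burnside ring. By construction $\be(X)$ is
\emph{effective}: each coefficient is the class of a $\Gamma$-set.

\begin{theorem}
\label{thm:measure}
The invariant $\be$ extends to a homomorphism of abelian groups
\[
\be\colon K_0^G(\Var_k)/(\LL-1)\longrightarrow \Burn(\Gamma)[u].
\]
We have $\be(Z)=[Z(\kbar)]\,u$ for zero-dimensional $Z$, and
$\be(Y)\in\Burn(\Gamma)\,u$ for every toric form $Y$.
\end{theorem}

The principle that generic spectra of quantum cohomology are additive under
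blow-ups is due to Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}. They
base it on Iritani's decomposition theorem
\cite{Iritani:blowup,Iritani:notes}, and they allow group and Galois actions.
Gyenge \cite{Gyenge} phrases it as a motivic measure. We claim no novelty for
this principle. We derive the case we need, without the decomposition
theorem, from an inequality valid for circle actions with arbitrary weights.

\begin{theorem}
\label{thm:circle}
Let $\Gm$ act on a smooth projective $G$-variety $W$, commuting with $G$.
Write the fixed locus as $\bigsqcup_i F_i$, where each $F_i$ is a single
$\Gamma$-orbit of geometric components. Let $c_i$ be the sum of the weights
of the normal bundle of $F_i$, and let $h_i$ be the value on $F_i$ of the
moment map of a $\Gamma$-invariant ample class, normalized as in
\S\ref{subsec:Seidel}. Then
\[
\sum_{h_i\le h} c_i\,\be(F_i)
\]
is effective for every real number $h$, and $\sum_i c_i\,\be(F_i)=0$.
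\end{theorem}

To prove this we use the equivariant Seidel element of the action
\cite{Seidel,McDuff-Tolman}, in the version for big quantum cohomology
constructed in \cite{Iritani:shift}. Its eigenvalues at the points coming
from $F_i$ have leading term a constant times $q^{h_i}\lambda^{c_i}$, where
$q$ is the Novikov variable and $\lambda$ is the equivariant parameter. We
keep only the points with a given multiplicity and a given conjugacy class of
stabilizers. Symmetric functions of the remaining eigenvalues still have no
pole at $\lambda=0$, and this is the inequality.

We do not answer Stanley's question for singular or non-projective fans.
Smoothness and projectivity are used throughout.

The invariant $\be$ is defined in \S\ref{sec:qcoh}. Theorem \ref{thm:circle}
is proved in \S\ref{sec:circle}, and the other three theorems in
\S\ref{sec:positivity}.

\subsection{Notation}
Cohomology has complex coefficients unless others are indicated.
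\begin{itemize}
\item $\kbar$: the algebraic closure of $k$ in $\C$;
\item $G$-variety: a reduced quasi-projective $k$-scheme with a $G$-action,
possibly disconnected;
\item $\Burn(\Gamma)$: the Grothendieck group of finite continuous
$\Gamma$-sets, which is free on the isomorphism classes of transitive ones;
\item $T=\Gm$, \ $H_T^*({\rm pt})=\C[\lambda]$, \ $K=\C(\lambda)$;
\item $f^\circ$: the value at $q=t=0$ of a power series $f$ in $q$ and
$t=(t^1,\dots,t^l)$.
\end{itemize}

\section{Quantum Cohomology with Symmetry}
\label{sec:qcoh}
In this section $X$ is a smooth projective $G$-variety.

\subsection{Algebraic Classes}
Let $A^p(X)\subset H^{2p}(X(\C))$ be the span of the classes of algebraic
cycles of codimension $p$, and put $A(X)=\bigoplus_p A^p(X)$. Cycles defined
over $\kbar$ suffice to span $A(X)$. Homological equivalence can be tested in
$\ell$-adic cohomology, so $\Gamma$ acts $\C$-linearly on $A(X)$. The action
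factors through a finite quotient. It commutes with cup products and with
correspondences given by $\Gamma$-invariant cycles.

A curve in $X_\kbar$ defines a linear form on $A^1(X)^\Gamma$. Let $D(X)$ be
the monoid generated by these forms. There is an integral ample class
$\omega\in A^1(X)^\Gamma$, and only finitely many $d\in D(X)$ have
$\omega\cdot d$ below a given bound.

\subsection{Quantum Product and Fundamental Solution}
For $d\in D(X)$, let $X_{0,n,d}$ be the stack of $n$-pointed genus-zero
stable maps whose degree induces the form $d$. It is proper, is defined over
$k$, and carries a $G$-action. Its virtual class is a $\Gamma$-invariant
element of its rational Chow group \cite{Behrend}. For an even class $\tau$,
put
\begin{align*}
\alpha\star_\tau\beta
&=\sum_{d,n}\frac{Q^d}{n!}\,\ev_{3*}\Bigl(\ev_1^*\alpha\cdot\ev_2^*\beta
\prod_{j=4}^{n+3}\ev_j^*\tau\cap[X_{0,n+3,d}]^\vir\Bigr),\\
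M_X(\tau)\alpha
&=\alpha+\sum_{(d,n)\neq(0,0)}\frac{Q^d}{n!}\,
\ev_{2*}\Bigl(\frac{\ev_1^*\alpha}{z-\psi_2}
\prod_{j=3}^{n+2}\ev_j^*\tau\cap[X_{0,n+2,d}]^\vir\Bigr).
\end{align*}
The product is commutative and associative on even classes, with unit $1$.
We have $M_X(\tau)|_{Q=0}=e^{\tau/z}$ and
\begin{equation}
\label{eq:qde}
z\,\partial M_X(\tau)=M_X(\tau)\circ(\partial\tau\,\star_\tau)
\end{equation}
for a derivative $\partial$ in any parameter on which $\tau$ depends (see
e.g.~\cite[Proposition 2.2]{Iritani:shift}).

Both formulas involve only $\Gamma$-invariant algebraic correspondences.
Therefore $\star_\tau$ and $M_X(\tau)$ preserve algebraic classes when $\tau$
is algebraic, and $\gamma\in\Gamma$ carries them to $\star_{\gamma\tau}$ and
$M_X(\gamma\tau)$.

Write $\tau=\tau_0+\tau_1+\tau'$, with components of codimension $0$, $1$ and
at least $2$. By the string and divisor equations, $\star_\tau$ is obtained
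from $\star_{\tau'}$ by the substitution $Q^d\mapsto Q^de^{\tau_1\cdot d}$
when $\tau_1$ is $\Gamma$-invariant. For dimension reasons, the coefficient
of each $Q^d$ in $\star_{\tau'}$ is a polynomial in $\tau'$.

\subsection{The Invariant $\be(X)$}
Let $\C[\tau']$ be the ring of polynomial functions on
$\bigoplus_{p\ge2}A^p(X)^\Gamma$, and put
\[
B_X=\Bigl\{\sum_{d\in D(X)}P_d(\tau')Q^d : P_d\in\C[\tau']\Bigr\},
\qquad
\cA_X=(A(X)\otimes B_X,\ \star_{\tau'}).
\]
Looking at the terms of lowest $\omega$-degree shows that $B_X$ is a domain.
The group $\Gamma$ acts on $\cA_X$ by $B_X$-algebra automorphisms.

\begin{definition}
Let $B$ be a domain containing $\C$. Let $\cA$ be a commutative $B$-algebra,
free of finite rank, on which $\Gamma$ acts through a finite quotient. Choose
an algebraically closed field $\Omega\supset B$. A \emph{point} of $\cA$ is a
$B$-algebra homomorphism $p\colon\cA\to\Omega$. Its \emph{multiplicity} is
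the dimension of the corresponding local factor of $\cA\otimes_B\Omega$. The
points of multiplicity $m$ form a $\Gamma$-set $P_m$, and we put
\[
\be(\cA)=\sum_{m\ge1}[P_m]\,u^m, \qquad \be(X)=\be(\cA_X).
\]
\end{definition}

The element $\be(\cA)$ does not depend on $\Omega$. It is unchanged by base
change along an \emph{injective} homomorphism of domains. In particular
$\be(X\sqcup X')=\be(X)+\be(X')$, since $B_X$ and $B_{X'}$ embed in
$B_{X\sqcup X'}$. The next lemma supplies further injections.

\begin{lemma}
\label{lem:injective}
Let $\kappa\colon D(X)\to K^\times$ be a homomorphism of monoids. Let
$\sigma=\sigma_0+\sigma_1+\sigma'$ be an element of
$A(X)^\Gamma\otimes K[\![q,t]\!]$ such that $\sigma_1^\circ=0$ and the
vectors $(\partial\sigma/\partial t^a)^\circ$ span $A(X)^\Gamma\otimes K$.
Then
\[
Q^d\longmapsto \kappa(d)\,q^{\omega\cdot d}e^{\sigma_1\cdot d},
\qquad \tau'\longmapsto\sigma'
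\]
defines an injective homomorphism $B_X\to K[\![q,t]\!]$.
\end{lemma}
\begin{proof}
The map is well defined, because each power of $q$ receives contributions
from finitely many $d$. Take a non-zero element $\sum P_dQ^d$, and let $n$ be
the least value of $\omega\cdot d$ with $P_d\ne0$. The coefficient of $q^n$
in its image is
\[
\sum_{\omega\cdot d=n}\kappa(d)\,e^{\sigma_1\cdot d}P_d(\sigma')\Bigr|_{q=0}.
\]
By the formal inverse function theorem, the components of $\sigma_1$ and of
$\sigma'-\sigma'^\circ$ at $q=0$ are part of a coordinate system of
$K[\![t]\!]$. Exponentials of distinct linear forms are linearly independent
over polynomials. Hence the sum is not zero.
\end{proof}

\begin{lemma}
\label{lem:nef}
Suppose that $K_X$ is nef and that $\Gamma$ is transitive on the set $\pi_0$
of geometric components. Then $\be(X)=[\pi_0]\,u^m$, where
$m=\dim A(X)/|\pi_0|$. In particular $\be(Z)=[Z(\kbar)]\,u$ for every
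zero-dimensional $Z$.
\end{lemma}
\begin{proof}
The algebra $\cA_X$ is a product over $\pi_0$. Every curve has
$c_1(X)$-degree at most $0$, and $\tau'$ has codimension at least $2$. By the
virtual dimension formula, $A^p\star_{\tau'}A^{p'}$ lies in codimension at
least $p+p'$. So the classes of positive codimension span a nilpotent ideal,
and each factor has exactly one point.
\end{proof}

\section{Circle Actions}
\label{sec:circle}
Let $W$ and $F_i$ be as in Theorem \ref{thm:circle}. Write $F=W^T$, and let
$\iota\colon F\to W$ be the inclusion. The normal bundle of $F$ is a sum
$\bigoplus_{w\neq0}N_w$ of weight bundles, so that
$c_i=\sum_w w\rank(N_w|_{F_i})$. Fix a $\Gamma$-invariant integral ample
class $\omega$ on $W$.

\subsection{Equivariant Quantum Cohomology}
Let $A_T(W)\subset H_T^*(W)$ be the span of the classes of equivariant
algebraic cycles \cite{EG}. It is a graded submodule of a finitely generated
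free $\C[\lambda]$-module, so it is free. The group $\Gamma$ acts on it
$\C[\lambda]$-linearly through a finite quotient. Restriction gives an
isomorphism
\begin{equation}
\label{eq:localization}
\iota^*\colon A_T(W)\otimes_{\C[\lambda]}K\cong A(F)\otimes K.
\end{equation}
Indeed, it is injective by the localization theorem \cite{AB}. It is
surjective because $\iota^*\iota_*$ is multiplication by the equivariant
Euler class of the normal bundle, which is a unit of $A(F)\otimes K$.

Choose a $\Gamma$-stable graded complement $U$ to $\lambda A_T(W)$ in
$A_T(W)$, and a homogeneous basis $\phi_1,\dots,\phi_l$ of $U$. This is a
$\C[\lambda]$-basis of $A_T(W)$. Put $\tau=\sum_a t^a\phi_a$ and
$\partial_a=\partial/\partial t^a$.

We use the $T$-equivariant versions of $\star_\tau$ and $M_W(\tau)$, with
$Q^d$ replaced by $q^{\omega\cdot d}$. The product makes
$A_T(W)[\![q,t]\!]$ an algebra over $\C[\lambda][\![q,t]\!]$. By virtual
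localization, the coefficients of $\iota^*M_W(\tau)$ in $q$ and $t$ are
rational functions of $\lambda$ and $z$. We expand them at $z=0$ and regard
them as elements of $K(\!(z)\!)$.

\subsection{Restriction to the Fixed Locus}
On $F$ we use the non-equivariant theory, with the substitution
\begin{equation}
\label{eq:kappa}
Q^d\longmapsto\kappa(d)\,q^{\omega\cdot d},
\qquad \kappa(d)=\prod_w(w\lambda)^{-c_1(N_w)\cdot d}.
\end{equation}
The two theories are related by the following known result.

\begin{theorem}[\cite{Brown,Fan-Lee,Coates-Givental,Givental}]
\label{thm:cone}
There is a class $\Delta=\exp(\sum_{j\ge-1}\delta_jz^j)$ on $F$ with the
following properties.
\begin{enumerate}
\item Each $\delta_j$ is a polynomial in $\lambda^{-1}$ and the Chern
characters of the $N_w$. The class $\delta_{-1}$ lies in codimension at least
$2$, and $\delta_0$ in codimension at least $1$.
\item There are even series $\sigma\in H^*(F)\otimes K[\![q,t]\!]$ and
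$v\in H^*(F)\otimes K[\![z]\!][\![q,t]\!]$ with $\sigma^\circ=-\delta_{-1}$
such that
\begin{equation}
\label{eq:cone}
\iota^*M_W(\tau)1=\Delta\,M_F(\sigma)\,v.
\end{equation}
\end{enumerate}
\end{theorem}

Let us say where the parts are found. The restriction to $F$ of a point of
the equivariant Givental cone of $W$, expanded at $z=0$, lies on the cone of
$F$ twisted by the inverse Euler class of the normal bundle. This is due to
Brown \cite{Brown} for toric fibrations and to Fan--Lee \cite{Fan-Lee} in
general; see also \cite[\S4.2]{Iritani:blowup}. The leading power of
$\lambda$ in the twisting class accounts for \eqref{eq:kappa}. The quantum
Riemann--Roch theorem \cite{Coates-Givental} removes the rest of the twist,
at the cost of the factor $\Delta$. Finally, the points of the untwisted cone
have the form $zM_F(\sigma)v$, up to the sign of $z$ \cite{Givental}.

\begin{lemma}
\label{lem:equivariance}
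The series $\sigma$ and $v$ take values in $A(F)$, and they are
$\Gamma$-equivariant as functions of $\tau\in U$.
\end{lemma}
\begin{proof}
At $q=t=0$, equation \eqref{eq:cone} gives
$v^\circ=\exp(-\sum_{j\ge0}\delta_jz^j)$. Both $\sigma^\circ$ and $v^\circ$
are invariant algebraic classes, and $v^\circ$ is invertible. Let
$\sigma^{(n)}$ and $v^{(n)}$ be the terms of total degree $n>0$ in $q$ and
$t$. The part of \eqref{eq:cone} of degree $n$ expresses
\[
z^{-1}\sigma^{(n)}+(v^\circ)^{-1}v^{(n)}
\]
through terms of lower degree, by operations that preserve algebraic classes
and commute with $\Gamma$. The polar part in $z$ determines $\sigma^{(n)}$,
and the regular part determines $v^{(n)}$. The lemma follows by induction.
\end{proof}

Define a $K[\![z]\!][\![q,t]\!]$-linear map
\[
R\colon U\otimes K[\![z]\!][\![q,t]\!]\to A(F)\otimes K[\![z]\!][\![q,t]\!],
\qquad
R\phi_a=z\,\partial_av+\partial_a\sigma\star_\sigma v.
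\]
Applying $z\partial_a$ to \eqref{eq:cone} and using \eqref{eq:qde}, we get
\begin{equation}
\label{eq:factorization}
\iota^*M_W(\tau)=\Delta\,M_F(\sigma)\,R.
\end{equation}
At $q=t=0$ this reads $R^\circ=v^\circ\iota^*$. So $R$ is invertible, by
\eqref{eq:localization}.

\begin{proposition}
\label{prop:ring}
The $K[\![q,t]\!]$-linear map defined by $\rho(\phi_a)=\partial_a\sigma$ is
an isomorphism of algebras
\[
\rho\colon\bigl(U\otimes K[\![q,t]\!],\star_\tau\bigr)\longrightarrow
\bigl(A(F)\otimes K[\![q,t]\!],\star_\sigma\bigr),
\]
and $\rho^\circ=\iota^*$.
\end{proposition}
\begin{proof}
Put $v_0=v|_{z=0}$. It is a unit for $\star_\sigma$, since $v_0^\circ$ is a
unit for the cup product. We have $R|_{z=0}=(v_0\star_\sigma)\circ\rho$, so
$\rho$ is bijective and $\rho^\circ=\iota^*$. Applying $z\partial_a$ to
\eqref{eq:factorization} gives
\[
R(\phi_a\star_\tau\phi_b)
=z\,\partial_a(R\phi_b)+\partial_a\sigma\star_\sigma R\phi_b.
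\]
Put $z=0$ and cancel $v_0$.
\end{proof}

\subsection{Seidel Element}
\label{subsec:Seidel}
The $T$-action defines a bundle over $\PP^1$ with fiber $W$, and each fixed
point defines a section of it. Each geometric component of $W$ has a unique
fixed component on which all normal weights are positive. Subtract the
section class of that component from the section class of a point of $F_i$ in
the same component of $W$. The difference is an effective curve class of $W$
\cite[Lemma 3.6]{Iritani:shift}, and we let $h_i\in\Z_{\ge0}$ be its
$\omega$-degree. This is the value on $F_i$ of the moment map whose minimum on
each component of $W$ is zero.

Let $\xi_{w,j}$ be the Chern roots of $N_w|_{F_i}$, and put
\[
E_i(z)=\prod_{w,j}
\frac{\prod_{c\le0}(\xi_{w,j}+w\lambda+cz)}
{\prod_{c\le-w}(\xi_{w,j}+w\lambda+cz)}.
\]
All but finitely many factors cancel. We have
\begin{equation}
\label{eq:leading}
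E_i(0)=\prod_{w,j}(\xi_{w,j}+w\lambda)^w
=a_i\lambda^{c_i}+(\text{classes of positive codimension})
\end{equation}
for some $a_i\in\Q^\times$. We need the following properties of the shift
operator.

\begin{theorem}[{\cite[Theorem 3.14 and \S3.4]{Iritani:shift}}]
\label{thm:shift}
There is a $\C[z][\![q,t]\!]$-linear operator $\bS$ on
$H_T^*(W)[z][\![q,t]\!]$ such that $\bS\circ\lambda=(\lambda-z)\circ\bS$ and
\[
\iota^*M_W(\tau)\circ\bS=\cS\circ\iota^*M_W(\tau),
\qquad
\cS=\bigoplus_i q^{h_i}E_i(z)\,e^{-z\partial_\lambda}.
\]
At $z=0$, the operator $\bS$ is quantum multiplication by the Seidel element
$S=(\bS1)|_{z=0}$.
\end{theorem}

The operator $\bS$ is defined by pushing forward virtual classes of spaces of
sections of the bundle above. The insertions are the classes on that bundle
induced by $\tau$. These data are algebraic and natural, so $\bS$ preserves
$A_T(W)[z][\![q,t]\!]$. In particular
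\[
S\in A_T(W)[\![q,t]\!].
\]
No negative powers of $\lambda$ occur here.

\begin{proposition}
\label{prop:Seidel}
The component of $\rho(S)$ on $F_i$ is $q^{h_i}s_i$, where
$s_i\in A(F_i)\otimes K[\![q,t]\!]$ and $s_i^\circ=E_i(0)$.
\end{proposition}
\begin{proof}
The substitution $e^{-z\partial_\lambda}$ acts on $K[\![z]\!]$ and
$K(\!(z)\!)$ by Taylor expansion, and we extend $\bS$ accordingly. By
\eqref{eq:factorization} and Theorem \ref{thm:shift},
\[
R\,\bS R^{-1}=(\Delta M_F(\sigma))^{-1}\,\cS\,(\Delta M_F(\sigma)).
\]
The right-hand side preserves the summand of each $F_i$. On that summand it
equals $q^{h_i}\bS_i$, where $\bS_i$ has coefficients in
$K(\!(z)\!)[\![q,t]\!]$ and
\[
\bS_i^\circ=v^\circ\circ E_i(z)e^{-z\partial_\lambda}\circ(v^\circ)^{-1}.
\]
The left-hand side has no pole at $z=0$, so neither has $\bS_i$. At $z=0$ the
left-hand side is multiplication by $\rho(S)$, by Proposition
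\ref{prop:ring}. Thus $s_i=(\bS_i1)|_{z=0}$ has the stated properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:circle}}
We now restrict $\tau$ to $U^\Gamma$, and write $t$ for coordinates on this
subspace. Put
\[
O=\C[\lambda][\![q,t]\!]\ \subset\ O'=K[\![q,t]\!],
\qquad \cA=(U\otimes O,\ \star_\tau).
\]
Both $O$ and $O'$ are regular domains, hence integrally closed. Let $\Omega$
be an algebraic closure of $\Frac O'$. The group $\Gamma$ acts on $\cA$ by
$O$-algebra automorphisms.

By Lemma \ref{lem:equivariance}, the series $\sigma$ now takes values in
$A(F)^\Gamma$, and $\rho$ is $\Gamma$-equivariant. The derivatives of
$\sigma$ at the origin span
$\iota^*(U^\Gamma\otimes K)=A(F)^\Gamma\otimes K$, and
$\sigma^\circ=-\delta_{-1}$ has no divisor component. So Lemma
\ref{lem:injective} applies to each $\sigma|_{F_i}$ and gives injections
$B_{F_i}\to O'$. Proposition \ref{prop:ring} becomes a $\Gamma$-equivariant
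isomorphism
\begin{equation}
\label{eq:product}
\cA\otimes_OO'\cong\prod_i\cA_{F_i}\otimes_{B_{F_i}}O'.
\end{equation}

Fix $m\ge1$ and an open subgroup $H\subset\Gamma$. Let $P$ be the set of
points of $\cA$ that have multiplicity $m$ and stabilizer conjugate to $H$.
By \eqref{eq:product} it is a disjoint union $\bigsqcup_iP_i$. The number
$n_i=|P_i|$ is $[\Gamma:H]$ times the coefficient of $[\Gamma/H]\,u^m$ in
$\be(F_i)$. For the first assertion we must show that
\begin{equation}
\label{eq:goal}
\sum_{h_i\le h}c_in_i\ge0.
\end{equation}

Consider the polynomial
\[
f(x)=\prod_{p\in P}\bigl(1+p(S)x\bigr).
\]
Automorphisms of $\Omega$ over $\Frac O$ act on the points of $\cA$. They
preserve multiplicities and commute with $\Gamma$, so they preserve $P$.
Hence the coefficients of $f$ lie in $\Frac O$. They are integral over $O$,
because $S\in\cA$. Therefore
\begin{equation}
\label{eq:polynomial}
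f(x)\in O[x].
\end{equation}
The same argument over $O'$ shows that
$g_i(x)=\prod_{p\in P_i}(1+p(s_i)x)$ lies in $O'[x]$. By Proposition
\ref{prop:Seidel},
\[
f(x)=\prod_i g_i(q^{h_i}x).
\]

The monic polynomial $\prod_{p\in P_i}(x-p(s_i))$ divides the characteristic
polynomial of $s_i\star_\sigma$ in $O'[x]$. At $q=t=0$, that characteristic
polynomial is a power of $x-a_i\lambda^{c_i}$, by \eqref{eq:leading}. It
follows that
\[
g_i(x)^\circ=(1+a_i\lambda^{c_i}x)^{n_i}.
\]

Write $g_i(x)=\sum_{j=0}^{n_i}g_{i,j}x^j$, and put $n=\sum_{h_i\le h}n_i$.
The coefficient of $x^n$ in $f$ is
\[
\sum_{\substack{0\le j_i\le n_i\\ \sum j_i=n}}
q^{\sum_i j_ih_i}\prod_i g_{i,j_i}.
\]
The exponent of $q$ is smallest for exactly one term, namely the one with
$j_i=n_i$ for $h_i\le h$ and $j_i=0$ otherwise. Call this exponent $\nu$. The
coefficient of $x^nq^\nu$ in $f$, evaluated at $t=0$, is then
\[
\prod_{h_i\le h}(a_i\lambda^{c_i})^{n_i}.
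\]
By \eqref{eq:polynomial} it belongs to $\C[\lambda]$, which proves
\eqref{eq:goal}.

Taking $h$ large, we see that $\sum_ic_i\be(F_i)$ is effective. The inverse
action has the same fixed locus and opposite weights, so
$-\sum_ic_i\be(F_i)$ is effective too. Hence the sum is zero. \qed

\section{Positivity Theorems}
\label{sec:positivity}

\subsection{Cutting and Pasting}
We first apply Theorem \ref{thm:circle} to two standard actions. The second
is the one used in \cite{Iritani:blowup}.

\begin{lemma}
\label{lem:blowup}
Let $X$ and $Z$ be smooth projective $G$-varieties.
\begin{enumerate}
\item For an equivariant vector bundle $V$ of rank $r\ge1$ on $Z$, we have
$\be(\PP(V))=r\,\be(Z)$.
\item Suppose that $Z\subset X$ is a $G$-stable subvariety of pure
codimension $r\ge2$, and let $\tX$ be the blow-up. Then
$\be(\tX)=\be(X)+(r-1)\,\be(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $T$ act on $\PP(V\oplus\cO)$ by scaling $V$. The fixed locus
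consists of the zero section, with weight sum $r$, and of $\PP(V)$, with
weight sum $-1$.

For (2), let $W$ be the blow-up of $X\times\PP^1$ along $Z\times\{0\}$, where
$T$ acts on $\PP^1$ with weight $1$ at $0$. The fixed locus has three parts.
The divisor $X\times\{\infty\}$ has weight $-1$. The strict transform $\tX$
of $X\times\{0\}$ has weight $1$. The remaining copy of $Z$ has the weight
$1$ once and the weight $-1$ with multiplicity $r$.

In both cases the formula is the relation $\sum_ic_i\be(F_i)=0$.
\end{proof}

Bittner \cite[Theorem 3.1 and \S7]{Bittner} proved that $K_0^G(\Var_k)$ is
generated as a group by smooth projective $G$-varieties, subject to
additivity under disjoint unions and to the relations
\[
[\tX]-[E]=[X]-[Z].
\]
Here $\tX$ is the blow-up along a smooth $G$-stable center $Z$, and $E$ is
the exceptional divisor. Splitting $Z$ according to codimension, Lemma
\ref{lem:blowup} shows that $\be$ respects these relations. It also gives
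$\be(X\times\PP^1)=2\,\be(X)$, so $\be(\LL\alpha)=\be(\alpha)$ for every
class $\alpha$. Together with Lemma \ref{lem:nef}, this proves Theorem
\ref{thm:measure} except for the assertion on toric forms.

\subsection{Toric Forms}
Let $\Sigma$ be a smooth projective fan in a lattice $\bN$, with primitive
ray generators $b_1,\dots,b_s$, and let $X_\Sigma$ be its complex toric
variety. Choose an $\Aut(\Sigma)$-invariant strictly convex piecewise linear
function $\eta\colon\bN\to\Z$, and let $\omega$ be the corresponding ample
class. Put
\[
w_b=q^{\eta(b)}x^b, \qquad
R_\Sigma=\bigoplus_{b\in\bN}\C[q]\,w_b\ \subset\ \C[q^{\pm1}][\bN].
\]
For a finite set $I\subset\bN$ and variables $y=(y_b)_{b\in I}$, put
\[
f_y=\sum_{i=1}^s w_{b_i}+\sum_{b\in I}y_bw_b.
\]
We use the non-equivariant limit of the mirror theorem for big quantum
cohomology.

\begin{theorem}[\cite{Iritani:big}]
\label{thm:mirror}
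There is a series $\tau(y)\in H^*(X_\Sigma)[\![q,y]\!]$, vanishing at
$q=y=0$, such that the algebra
$(H^*(X_\Sigma)[\![q,y]\!],\star_{\tau(y)})$, with $Q^d=q^{\omega\cdot d}$,
is isomorphic to the $(q,y)$-adic completion of
\[
R_\Sigma[y]\big/\bigl(x_j\,\partial f_y/\partial x_j\bigr)_j.
\]
\end{theorem}

The series $\tau(y)$ is obtained in \cite{Iritani:big} as the unique solution
of differential equations given by Seidel elements, with a normalization that
depends only on the fan. It therefore commutes with $\Aut(\Sigma)$ when $I$
is stable under this group.

We combine this with the equivariant Morse lemma. Wall \cite{Wall} studied
representations on Jacobian rings by such deformations, and mirror symmetry
was applied to Stanley's question in \cite{GQSX}. Let $\Lambda$ be an
algebraic closure of $\C(\!(q)\!)$, and put $Y=\Spec\Lambda[\bN]$.

\begin{lemma}
\label{lem:Morse}
There is a finite $\Aut(\Sigma)$-stable set $I$ such that, for a general
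invariant $y\in\Lambda^I$, all critical points of $f_y$ on $Y$ are
non-degenerate.
\end{lemma}
\begin{proof}
Write $\Pi=\Aut(\Sigma)$, and choose generators of the algebra
$\Lambda[\bN]^\Pi$. Take $I$ so large that the space $V$ of invariant Laurent
polynomials supported on $I$ contains all polynomials of degree at most two
in these generators. The invariant functions $f_y$ form a translate of $V$.

Let $x\in Y$ have stabilizer $H$. The completion of $\Lambda[\bN]^\Pi$ at the
image of $x$ is $\widehat{\cO}_{Y,x}^{\,H}$. Hence every $H$-invariant
$2$-jet at $x$ is the $2$-jet of an element of $V$.

Put $r=\dim(T_xY)^H$. The condition $df_y(x)=0$ has codimension $r$. Subject
to it, the Hessian runs over all $H$-invariant quadratic forms on
$T_xY=\Hom(\bN,\Lambda)$. Some of these are non-degenerate, as one sees by
averaging a positive definite rational form. So the set of $y$ for which $x$
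is a degenerate critical point has codimension at least $r+1$. The points
with stabilizer $H$ form a locally closed set of dimension $r$, and there are
finitely many $H$. The lemma follows.
\end{proof}

\begin{proposition}
\label{prop:toric}
For a toric form $X$, the algebra $\cA_X\otimes\Frac B_X$ is reduced.
Equivalently, $\be(X)\in\Burn(\Gamma)\,u$.
\end{proposition}
\begin{proof}
Consider a geometric component $X_\Sigma$ and its stabilizer
$\Gamma'\subset\Gamma$. Restriction maps $A(X)^\Gamma$ onto
$H^*(X_\Sigma)^{\Gamma'}$. Reducedness of the generic fiber means that the
discriminant of the trace form is non-zero. So it suffices to find one
$\Gamma'$-invariant parameter, with coefficients in $q\,\C[\![q]\!]$, at
which the quantum cohomology of $X_\Sigma$ over $\C(\!(q)\!)$ is reduced.

Every component of the group $\Aut(X_\Sigma)$ contains an automorphism of the
fan \cite[\S4]{Cox}. The Galois group acts trivially on the algebraic classes
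of the split model of $X_\Sigma$. Thus each element of $\Gamma'$ acts on
$H^*(X_\Sigma)$ as some element of $\Aut(\Sigma)$ does, and an
$\Aut(\Sigma)$-invariant parameter will do.

The invariant points of $q\,\C^I$ are Zariski dense among the invariant
points of $\Lambda^I$. Choose one of them, $y$, for which Lemma
\ref{lem:Morse} holds. Then $\tau(y)$ is invariant. Put
$J=R_\Sigma/(x_j\,\partial f_y/\partial x_j)_j$. By Theorem \ref{thm:mirror},
the quantum cohomology at $\tau(y)$ is the $q$-adic completion $\widehat J$.
It is finite over $\C[\![q]\!]$, so the map
$J\otimes_{\C[q]}\C[\![q]\!]\to\widehat J$ is surjective by Nakayama's lemma.
Hence $\widehat J[q^{-1}]$ is a quotient of $J\otimes_{\C[q]}\C(\!(q)\!)$.
The latter is the Jacobian ring of a function with only non-degenerate
critical points, so it is a finite product of fields. Any quotient of it is
reduced.
\end{proof}

This completes the proof of Theorem \ref{thm:measure}.

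\subsection{Proofs of Theorems \ref{thm:permutation} and
\ref{thm:positivity}}
Under the hypothesis of Theorem \ref{thm:positivity}, Theorem
\ref{thm:measure} gives
\[
\be(X)=\sum_ia_i(1)\,[Z_i(\kbar)]\,u.
\]
The left-hand side is effective, and the $[Z_i(\kbar)]$ are distinct members
of the basis of $\Burn(\Gamma)$. So $a_i(1)\ge0$.

Now suppose that $n[X]\equiv\sum_jn_j[Y_j]$ modulo $\LL-1$, where $n>0$ and
the $Y_j$ are toric forms. Write $\be(Y_j)=[P_j]\,u$. Then
$n\,\be(X)=\sum_jn_j[P_j]\,u$. Since $\Burn(\Gamma)$ is torsion free, every
point of $\cA_X$ has multiplicity one. Let $P$ be the $\Gamma$-set of these
points. We have
\begin{equation}
\label{eq:count}
n[P]=\sum_jn_j[P_j],
\end{equation}
and evaluation gives a $\Gamma$-equivariant isomorphism
$A(X)\otimes\Omega\cong\Omega^P$. Hence $A(X)$ has the permutation character
of $P$.

It remains to see that $A(X)$ is the whole cohomology. The total Betti number
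$\beta$ satisfies the two formulas of Lemma \ref{lem:blowup}. So it too
extends to a homomorphism on $K_0^G(\Var_k)/(\LL-1)$. The cohomology of a
toric form is algebraic, which gives $\beta(Y_j)=|P_j|$. By \eqref{eq:count},
\[
\beta(X)=|P|=\dim A(X).
\]
Therefore $\bigoplus_pH^{2p}(X_\kbar,\Q_\ell(p))$ is spanned by cycles, and
$\Gamma$ acts on it through a finite quotient with the character of
$\Q_\ell[P]$. Two such representations with the same character are
isomorphic. \qed

\subsection{Examples}
\label{subsec:examples}
We first list some classes that are integer combinations of toric forms.
Let $Y$ be a $G$-variety whose geometric components are isomorphic to
algebraic tori. The stabilizer of a component acts on its lattice through a
finite group, and there is a smooth projective fan invariant under that group
\cite{CHS}. This gives an equivariant compactification of $Y$ by a toric
form, whose boundary strata are again of the same type as $Y$. By induction
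on the dimension, $[Y]$ is an integer combination of toric forms.

Next, remove from $Y$ a $\Gamma$-stable finite union of cosets of subtori, or
remove from a form of projective space a $\Gamma$-stable finite union of
linear subspaces. Induction over the components of the intersections shows
that the complement has the same property. Theorem \ref{thm:permutation}
thus applies to every smooth projective $G$-variety stratified by such
complements.

Let $X$ be a del Pezzo surface of degree six over $k$ with a rational point
off the six lines. Let $k_2$ and $k_3$ be the \'etale algebras of its two
contractions to $\PP^2$ and of its three conic pencils, and suppose that both
are fields. Blow up the rational point and contract the three conics through
it. The result is a quadric with a rational point, whose class is
$\LL^2+[\Spec k_2]\,\LL+1$. Therefore
\[
[X]=(\LL^2-\LL+1)+[\Spec k_2]\,\LL+[\Spec k_3]\,\LL.
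\]
So Theorem \ref{thm:positivity} does not hold coefficient by coefficient.
Smoothness cannot be dropped from it either. A nodal plane cubic whose
branches are conjugate over $k_2$ has class $\LL+2-[\Spec k_2]$.

Theorem \ref{thm:circle} also says something when $\Gamma$ is trivial.

\begin{corollary}
Let $\C^\times$ act on a smooth complex projective variety. Suppose that one
fixed component $Z$ has positive dimension and nef canonical class, and that
all the others are toric varieties (for example, points). Then the weights of
the normal bundle of $Z$ add up to zero.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:nef}, $\be(Z)=u^m$ with $m\ge2$. By Proposition
\ref{prop:toric}, no other fixed component contributes to the coefficient of
$u^m$ in $\sum_ic_i\be(F_i)=0$.
\end{proof}

To see the signs in Theorem \ref{thm:circle}, take a toric variety with a
circle subgroup of its torus, and a fixed component with two normal weights
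$0<a<b$. Blow up a smooth divisor $Z$ of that component, of positive
dimension and with $K_Z$ nef. Two fixed copies of $Z$ appear. The lower one
has weights $(a,-a,b-a)$ and the upper one has weights $(b,-b,a-b)$. The
coefficient of $u^m=\be(Z)$ in the partial sums is $b-a>0$ between the two
copies, and zero elsewhere.

\subsection{Remarks}
Theorem \ref{thm:positivity} holds over any field of characteristic zero.
Indeed, the varieties and the relation between their classes descend to a
finitely generated subfield, which embeds in $\C$.

By Lemma \ref{lem:nef}, the $Z_i$ in Theorem \ref{thm:positivity} may be
replaced by smooth projective varieties with nef canonical class, on whose
geometric components $\Gamma$ is transitive. The conclusion $a_i(1)\ge0$
persists provided that the pairs
$\bigl(\pi_0(Z_{i,\kbar}),\dim A(Z_i)\bigr)$ are distinct.

Finally, the hypothesis of Theorem \ref{thm:permutation} cannot be replaced
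by rationality together with algebraicity of the cohomology. The Geiser
involution of a del Pezzo surface of degree two has trace $-4$ on the total
cohomology, and a permutation character takes no negative values.

\begin{thebibliography}{99}

\bibitem{AB}
M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology},
Topology 23 (1984), 1--28.

\bibitem{Behrend}
K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry},
Invent. Math. 127 (1997), 601--617.

\bibitem{Bittner}
F.~Bittner, \emph{The universal Euler characteristic for varieties of
characteristic zero}, Compos. Math. 140 (2004), 1011--1032.

\bibitem{Browder}
J.~Browder, \emph{Representations of cyclic groups acting on complete
simplicial fans}, arXiv:0810.5520.

\bibitem{Brown}
J.~Brown, \emph{Gromov--Witten invariants of toric fibrations},
Int. Math. Res. Not. (2014), 5437--5482.

\bibitem{CT}
A.-M.~Castravet and J.~Tevelev, \emph{Derived category of moduli of pointed
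curves II}, arXiv:2002.02889.

\bibitem{Coates-Givental}
T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre},
Ann. of Math. 165 (2007), 15--53.

\bibitem{CHS}
J.-L.~Colliot-Th\'el\`ene, D.~Harari and A.~N.~Skorobogatov,
\emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et
K\"unnemann)}, Expo. Math. 23 (2005), 161--170.

\bibitem{Cox}
D.~A.~Cox, \emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{EG}
D.~Edidin and W.~Graham, \emph{Equivariant intersection theory},
Invent. Math. 131 (1998), 595--634.

\bibitem{Fan-Lee}
H.~Fan and Y.-P.~Lee, \emph{On Gromov--Witten theory of projective bundles},
Michigan Math. J. 69 (2020), 153--178.

\bibitem{Givental}
A.~Givental, \emph{Symplectic geometry of Frobenius structures},
in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 91--112.

\bibitem{GQSX}
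T.~Gui, C.~Qin, K.~Shen and R.~Xiong, \emph{Permutation representations on
cohomology of toric varieties}, arXiv:2609.06597.

\bibitem{Gyenge}
\'A.~Gyenge, \emph{The quantum D-module of product varieties},
arXiv:2509.07407.

\bibitem{Iritani:shift}
H.~Iritani, \emph{Shift operators and toric mirror theorem},
Geom. Topol. 21 (2017), 315--343.

\bibitem{Iritani:big}
H.~Iritani, \emph{A mirror construction for the big equivariant quantum
cohomology of toric manifolds}, Math. Ann. 368 (2017), 279--316.

\bibitem{Iritani:blowup}
H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{Iritani:notes}
H.~Iritani, \emph{Notes on the decomposition theorem for blowups},
arXiv:2604.10028.

\bibitem{KKPY}
L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y.~Yu, \emph{Birational
invariants from Hodge structures and quantum multiplication},
arXiv:2508.05105.

\bibitem{McDuff-Tolman}
D.~McDuff and S.~Tolman, \emph{Topological properties of Hamiltonian circle
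actions}, Int. Math. Res. Pap. (2006), Art. ID 72826.

\bibitem{Seidel}
P.~Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in
quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem{Stembridge}
J.~R.~Stembridge, \emph{Some permutation representations of Weyl groups
associated with the cohomology of toric varieties},
Adv. Math. 106 (1994), 244--301.

\bibitem{Wall}
C.~T.~C.~Wall, \emph{A note on symmetry of singularities},
Bull. London Math. Soc. 12 (1980), 169--175.

\end{thebibliography}

\end{document}
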